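\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\La}{\mathfrak a}
\newcommand{\Lg}{\mathfrak g}
\newcommand{\Lh}{\mathfrak h}
\newcommand{\Lk}{\mathfrak k}
\newcommand{\Lp}{\mathfrak p}
\newcommand{\Lu}{\mathfrak u}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\Gr}{G_{\R}}
\newcommand{\Hr}{H_{\R}}
\newcommand{\Vr}{V_{\R}}
\newcommand{\Lgr}{\Lg_{\R}}
\newcommand{\Lhr}{\Lh_{\R}}
\newcommand{\Lhgr}{\hat{\Lg}_{\R}}
\newcommand{\inn}[2]{\langle #1,#2\rangle}
\newcommand{\cat}{/\!/}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{trace}}
\newcommand{\Pf}{{\em Proof}. }
\newcommand{\EPf}{\hfill$\square$}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[Polar orthogonal representations and symmetric spaces]
{Polar orthogonal representations and\\ symmetric spaces: a short proof}
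\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Geatti and Gorodski that the
closed orbits of a polar orthogonal representation of a connected real
reductive algebraic group are those of the isotropy representation of a
pseudo-Riemannian symmetric space. Like the original proof, ours starts
from Dadok's theorem on compact groups. The case-by-case analysis that
followed is replaced by averaging a tensor and taking its real part.
\end{abstract}

\maketitle

\section{Introduction}

Let a connected complex reductive algebraic group $G$ act linearly on a
finite-dimensional complex vector space $V$. Following Dadok and
Kac~\cite{DK}, the representation is called \emph{polar} if there is a
vector $v$ with closed orbit for which the subspace
\[ c_v=\{\,x\in V\;|\;\Lg x\subset\Lg v\,\} \]
has the dimension of the categorical quotient $V\cat G$. Such a subspace
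is a \emph{Cartan subspace}. A representation of a real reductive
algebraic group is \emph{polar} if its complexification is, and
\emph{orthogonal} if it preserves a non-degenerate symmetric bilinear
form, of any signature. The basic examples with both properties are the
isotropy representations of semisimple pseudo-Riemannian symmetric spaces.

For compact connected groups, Dadok~\cite{D} showed that the Riemannian
symmetric spaces account for all polar representations, up to having the
same orbits. Geatti and Gorodski~\cite[Thm.~1]{GG} obtained the
corresponding result for non-compact groups. The purpose of this note is
to give a simpler proof of their theorem, which we state in a slightly
more precise form.

\begin{thm}\label{main}
Let $\rho:\Gr\to O(\Vr,\inn\cdot\cdot)$ be a polar orthogonal
representation of a connected real reductive algebraic group. Then there
is a pseudo-Riemannian symmetric space, with tangent space
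$(\Vr,\inn\cdot\cdot)$ at the base-point, whose isotropy representation
has the same closed orbits as~$\rho$. It is the product of the flat space
of fixed vectors of $\rho$ and a semisimple symmetric space with the
metric given by its Killing form.
\end{thm}

The proof in~\cite{GG} begins by constructing a compact real form that
commutes with the given one and by splitting $\rho$ into indecomposable
pieces. It then applies Dadok's theorem, together with the finer lists
in~\cite{EH1,Ber,GTh} of the polar representations that are not themselves
isotropy representations. The real forms of these exceptions are examined
in seven cases, with the help of tables of real representations and of
symmetric spaces. We know of no other proof.

Our argument has no cases and uses no lists. We first replace $G$ by the
largest connected group $H$ with the same invariant polynomials, which
does not change the closed orbits. The brackets that make $\Lh\oplus V$ a
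symmetric Lie algebra with prescribed Killing form on $V$ are the
solutions of an inhomogeneous system of \emph{linear} equations, and this
system has real coefficients with respect to every real form of the
representation. An average over a compact real form produces a complex
solution. Its real part with respect to $\Vr$ is the bracket we want. No
compatibility between the two real forms is needed.

Apart from standard Lie theory and invariant theory, we rely on three
published results, all of which are also used in~\cite{GG}. The only deep
one is Dadok's theorem, which we do not reprove. It was obtained by
classification; a conceptual proof for irreducible representations of
cohomogeneity at least three is given in~\cite{EH2}.

Several ingredients have precedents. The construction of a symmetric Lie
algebra from a curvature tensor is \'E.~Cartan's, and the averaging of
curvature tensors is due to Simons~\cite{Si}. That spaces of curvature
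tensors commute with complexification is familiar in holonomy theory
\cite{MS,Le}. For compact groups, the largest group with given orbits is
used by Eschenburg and Heintze~\cite{EH2}, and recently by Larotonda and
Tam~\cite{LT} to attach a canonical Lie triple system to a polar
representation. Closest to our Lemma~\ref{bracket} is \cite[Lem.~9]{GG},
which transfers the bracket when the compact form is itself the
irreducible isotropy representation of a symmetric space. Our
Lemmas~\ref{compact} and~\ref{orbits} are variants of
\cite[Lems.~10 and~8]{GG}, and we prove them in full.

In section~\ref{sec:prelim} we state the quoted results and pass to a
compact real form. In section~\ref{sec:orbits} we introduce $H$ and
compare its closed orbits with those of $G$. In section~\ref{sec:space} we
construct the symmetric space and prove Theorem~\ref{main}.

Representations are rational, and Lie algebras are denoted by gothic
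letters. Topological terms refer to the classical topology unless the
Zariski topology is named.

\section{Preliminaries}\label{sec:prelim}

Let $V$ be the complexification of $\Vr$, and extend $\inn\cdot\cdot$
complex-bilinearly. Replacing the group by its image, we assume that
$G\subset O(V)$ is a connected reductive algebraic group defined over $\R$
with respect to $\Vr$, that $\Gr$ is the identity component of its group
of real points, and that the action of $G$ on $V$ is polar.

A representation of a compact group on a Euclidean space is polar \emph{in
the sense of Dadok} if some linear subspace meets every orbit and is
orthogonal to the orbits at all of its points. The three results we quote
are the following.

\begin{thm}[{Dadok~\cite[Prop.~6]{D}}]\label{dadok}
Suppose that a representation of a compact connected Lie group $U$ on a
Euclidean space $W$ is polar in this sense and has no nonzero fixed
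vectors. Then there are a real semisimple Lie algebra with Cartan
decomposition $\Lk_0\oplus\Lp$ and a linear identification $\Lp\cong W$
under which the connected group $K_0$ with Lie algebra
$\ad\Lk_0|_{\Lp}$ becomes a subgroup of $SO(W)$ with the same orbits
as~$U$.
\end{thm}

\begin{prop}[{Dadok and Kac~\cite[Prop.~2.2]{DK}}]\label{meets}
A Cartan subspace of a complex polar representation meets every closed
orbit.
\end{prop}

\begin{prop}[{Borel and Harish-Chandra~\cite[Prop.~2.3]{BH},
Birkes~\cite[Cor.~5.3]{Bi}}]\label{birkes}
Let $L\subset GL(V)$ be a connected reductive algebraic group defined over
$\R$ with respect to a real form $V_0$ of $V$, and let $L_0$ be the
identity component of its group of real points. For $v\in V_0$, the orbit
$L_0v$ is closed if and only if $Lv$ is closed.
\end{prop}

Fix any maximal compact subgroup $U$ of $G$. It is connected, and
$\Lg=\Lu\oplus i\Lu$. Since every compact subgroup of $O(n,\C)$ is
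conjugate to a subgroup of $O(n)$, the group $U$ preserves a real form $W$
of $V$ on which $\inn\cdot\cdot$ is real and positive-definite. We have
$\C[V]^G=\R[W]^U\otimes\C$.

Recall that $\R[W]^U$ is finitely generated and separates the $U$-orbits.
A finite set of generators therefore defines a polynomial map whose fibers
are these orbits. Its generic rank is equal both to the minimal
codimension of an orbit and to the transcendence degree of $\R[W]^U$, so
\begin{equation}\label{cohom}
\dim V\cat G=\min_{w\in W}\operatorname{codim}_W Uw.
\end{equation}
Fix $a\in W$ attaining this minimum, and let $\La\subset W$ be the normal
space of $Ua$ at~$a$.

\begin{lem}\label{compact}
The subspace $c=\La\oplus i\La=(\Lg a)^\perp$ is a Cartan subspace, and
$\inn{\Lg c}c=0$. The action of $U$ on $W$ is polar in the sense of Dadok.
\end{lem}

\Pf Let $c_v$ be a Cartan subspace. For $x\in c_v$, skew-symmetry gives
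\[ \inn{\Lg v}x=\inn v{\Lg x}\subset\inn v{\Lg v}=0. \]
Since $\Lg c_v\subset\Lg v$, it follows that $\inn{\Lg c_v}{c_v}=0$.

The orbit $Ua$ is compact, so $Ga$ is closed by Proposition~\ref{birkes}.
By Proposition~\ref{meets}, after replacing $c_v$ by a conjugate we may
assume that $a\in c_v$. Then $c_v\subset(\Lg a)^\perp=c$, and equality
holds by~(\ref{cohom}).

In particular, $\La$ is orthogonal to the $U$-orbits at all of its points.
It meets each of them, because a point of $Uw$ at which $\inn\cdot a$ is
maximal is orthogonal to $\Lu a$. \EPf

\section{The closed orbits}\label{sec:orbits}

Let $H$ be the identity component of the algebraic group
\[ \{\,h\in O(V)\;|\;f\circ h=f\ \mbox{for all $f\in\C[V]^G$}\,\}. \]
It contains $G$, and its Lie algebra $\Lh$ consists of the $X\in\so(V)$
that annihilate $\C[V]^G$. The complex conjugations of $V$ over $\Vr$ and
over $W$ both preserve $\so(V)$ and $\Lg$. Hence they preserve $\C[V]^G$,
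and therefore $\Lh$. Thus $H$ is defined over $\R$ with respect to both
real forms, and
\begin{equation}\label{forms}
\Lh=\Lhr\oplus i\Lhr=\Lk\oplus i\Lk,
\end{equation}
where $\Lhr=\Lh\cap\so(\Vr)$ and $\Lk=\Lh\cap\so(W)$. Let $\Hr$ and $K$ be
the identity components of $H\cap O(\Vr)$ and $H\cap O(W)$, respectively.
The group $K$ is compact, and it is Zariski-dense in $H$ by~(\ref{forms}),
so $H$ is reductive.

Since $K$ contains $U$ and fixes the polynomials in $\R[W]^U$, it has the
same orbits in $W$ as $U$. Conversely, a connected subgroup of $O(W)$ with
the same orbits as $U$ fixes those polynomials, so it is contained in~$K$.

\begin{lem}\label{orbits}
The groups $G$ and $H$ have the same closed orbits in $V$. The groups
$\Gr$ and $\Hr$ have the same closed orbits in $\Vr$.
\end{lem}

\Pf For $w\in W$ we have $\Lk w=\Lu w$, hence $\Lh w=\Lg w$. Taking
$w\in\La$ and using Lemma~\ref{compact}, we get
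\[ c=(\Lh a)^\perp\qquad\mbox{and}\qquad\inn{\Lh c}c=0. \]

We claim that $\Lh x=\Lg x$ for all $x\in c$. Given $X\in\Lh$, choose
$Y\in\Lg$ with $Ya=Xa$, and set $Z=X-Y$. Since $Za=0$, we have
$Z\Lh a=[Z,\Lh]a\subset\Lh a$, so $Z$ also preserves the orthogonal
complement~$c$. On the other hand $\inn{Zc}c=0$, and $\inn\cdot\cdot$ is
non-degenerate on $c=\La\oplus i\La$. Hence $Zc=0$, which proves the
claim.

By Proposition~\ref{meets}, a closed $G$-orbit has the form $Gx$ with
$x\in c$. The claim shows that it is open in $Hx$. Since $Hx$ is
connected, $Gx=Hx$. Conversely, a closed $H$-orbit contains a closed
$G$-orbit, namely any $G$-orbit of minimal dimension in it. We have just
seen that the latter is an $H$-orbit, so the two coincide.

Now let $v\in\Vr$. By the first assertion and Proposition~\ref{birkes},
applied to $G$ and to $H$, the orbit $\Gr v$ is closed if and only if
$\Hr v$ is. In that case $Gv=Hv$, so $\Lg v=\Lh v$, and taking real parts
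gives $\Lgr v=\Lhr v$. Then $\Gr v$ is open and closed in the connected
orbit $\Hr v$, and the two are equal. \EPf

\section{The symmetric space}\label{sec:space}

It remains to realize the action of $\Hr$ on $\Vr$ as an isotropy
representation. We start with an observation about Killing forms. Let
$\mathfrak l\oplus E$ be the decomposition of a Lie algebra into the
$\pm1$-eigenspaces of an involutive automorphism, and let $\beta$ be its
Killing form. Then $\beta(\mathfrak l,E)=0$. For $x\in E$, the map $\ad x$
sends each summand into the other, so $(\ad x)^2$ has the same trace on
both. Therefore
\begin{equation}\label{killing}
\beta(x,x)=2\tr_E\bigl(z\mapsto[[z,x],x]\bigr).
\end{equation}

\begin{lem}\label{bracket}
Suppose that $G$ has no nonzero fixed vectors. Then there is a
skew-symmetric bilinear map $b:\Vr\times\Vr\to\Lhr$ such that
\begin{gather}
b(x,y)z+b(y,z)x+b(z,x)y=0,\label{bianchi}\\
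2\tr\bigl(z\mapsto b(z,x)x\bigr)=\inn xx,\label{ricci}\\
[X,b(x,y)]=b(Xx,y)+b(x,Xy)\label{equiv}
\end{gather}
for all $x$, $y$, $z\in\Vr$ and $X\in\Lhr$.
\end{lem}

\Pf We first solve these equations with $W$ and $\Lk$ in place of $\Vr$
and~$\Lhr$. By Lemma~\ref{compact}, Theorem~\ref{dadok} applies to the
action of $U$ on $W$. It gives a semisimple Lie algebra $\Lk_0\oplus W$
and a connected group $K_0\subset SO(W)$ with the same orbits as $U$. In
particular, $K_0\subset K$.

The Killing form of this algebra is positive-definite and $K_0$-invariant
on $W$. There it equals $\inn{D\,\cdot}{D\,\cdot}$ for a positive-definite
symmetric operator $D$ commuting with $K_0$. Composing the identification
$\Lp\cong W$ with $D$ does not change $K_0$, so we may assume that the
Killing form restricts to $\inn\cdot\cdot$ on $W$. Now
\[ b_0:W\times W\to\Lk,\qquad b_0(x,y)=\ad[x,y]\big|_W, \]
satisfies~(\ref{bianchi}) by the Jacobi identity and~(\ref{ricci})
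by~(\ref{killing}).

Average $b_0$ with respect to the Haar probability measure of $K$:
\[ b_1(x,y)=\int_K k\,b_0(k^{-1}x,k^{-1}y)\,k^{-1}\,dk. \]
For each $k$, the integrand is a skew-symmetric bilinear map with values
in~$\Lk$. It satisfies~(\ref{bianchi}) and~(\ref{ricci}), because $k$ is
an isometry. The left-hand sides of these equations are linear in $b$, so
$b_1$ satisfies them too. Moreover $b_1$ is $K$-equivariant, which
gives~(\ref{equiv}) for $X\in\Lk$.

Next, extend $b_1$ complex-bilinearly to a map $V\times V\to\Lh$. The
three equations are polynomial identities in the vectors and in $X$. Since
$W$ and $\Lk$ are real forms of $V$ and $\Lh$, they continue to hold for
$x$, $y$, $z\in V$ and $X\in\Lh$, the trace being now the complex one.

Finally, use~(\ref{forms}) to write
\[ b_1(x,y)=b(x,y)+i\,b'(x,y)\qquad(x,y\in\Vr), \]
where $b$ and $b'$ take values in $\Lhr$. Take $x$, $y$, $z\in\Vr$ and
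$X\in\Lhr$, and compute the trace in a basis of $\Vr$. Since $\inn xx$ is
real, the real parts of the three equations for $b_1$ are the three
equations for~$b$. \EPf

\medskip

\textit{Proof of Theorem~\ref{main}.}
The fixed subspace $V^G$ is the complexification of $W^U$, so it is
non-degenerate. Hence $V=V^G\oplus V'$, where $V'=(V^G)^\perp$, and both
summands are defined over $\R$ with respect to $\Vr$. For $v=v_0+v'$ in
this decomposition, $Gv=v_0+Gv'$ and $c_v=V^G\oplus(c_{v'}\cap V')$.
Also, $V\cat G=V^G\times(V'\cat G)$. Therefore $V'$ is polar, and the
closed orbits in $\Vr$ are the translates of those in $V'\cap\Vr$ by
fixed vectors. The fixed vectors give the flat factor in the statement,
and we may assume that $V^G=0$.

Take $b$ as in Lemma~\ref{bracket}, and extend the bracket of $\Lhr$ to
$\Lhgr=\Lhr\oplus\Vr$ by setting
\[ [X,x]=-[x,X]=Xx\qquad\mbox{and}\qquad[x,y]=b(x,y) \]
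for $X\in\Lhr$ and $x$, $y\in\Vr$. The Jacobi identity is automatic if at
most one argument lies in $\Vr$. It is~(\ref{equiv}) if two do,
and~(\ref{bianchi}) if all three do. Thus $\Lhgr$ is a Lie algebra, and
the map $\hat\tau$ which is $+1$ on $\Lhr$ and $-1$ on $\Vr$ is an
involutive automorphism.

By~(\ref{killing}) and~(\ref{ricci}), the Killing form $\beta$ of $\Lhgr$
restricts to $\inn\cdot\cdot$ on $\Vr$. The kernel of $\beta$ is therefore
an ideal contained in $\Lhr$. Its bracket with $\Vr$ lies in
$\Lhr\cap\Vr=0$, and $\Lhr$ acts faithfully on $\Vr$, so this kernel is
zero. Hence $\Lhgr$ is semisimple.

Let $\hat G_{\R}$ be the adjoint group of $\Lhgr$, and let $L$ be the
identity component of the centralizer of $\hat\tau$ in it. With the metric
induced by $\beta$, the quotient $\hat G_{\R}/L$ is a semisimple
pseudo-Riemannian symmetric space whose tangent space at the base-point is
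$(\Vr,\inn\cdot\cdot)$. The image of its isotropy representation is the
connected group with Lie algebra $\Lhr$, that is, $\Hr$. By
Lemma~\ref{orbits}, it has the same closed orbits as~$\rho$. \EPf

\end{document}
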